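\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}

\newcommand{\MDS}{\mathrm{MDS}}
\newcommand{\MTDS}{\mathrm{MTDS}}
\newcommand{\MCDS}{\mathrm{MCDS}}
\newcommand{\MPDS}{\mathrm{MPDS}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\Take}{\mathsf{Take}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1:} #2\par\nopagebreak\noindent\ignorespaces}

\title{\textbf{Optimized Degree Realization in Linear Time:\\
Minimum Dominating Set \& Maximum Matching}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence $d$ of $n$ positive integers may be the degree sequence of many graphs, and an \emph{optimized realization} problem asks for the best of them under a given measure. Bar-Noy, Kalinichev, Peleg and Rawitz used maximum flow to find, in $O(n^3)$ time, a realization with the smallest dominating set and a realization with the largest matching. We solve both problems in optimal time. Our algorithms are deterministic, and they compute the optimal value and a compact description of an optimal realization in $O(n)$ time. The edges can then be listed in $O(\sum_i d_i)$ time.

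The method also applies to total, connected and paired domination. For each of these we characterize the sequences that have a realization with such a dominating set of a given size, and we construct an optimal realization within the same time bounds.
\end{abstract}

\section{Introduction}

Let $d=(d_1,\ldots,d_n)$ be a non-increasing sequence of positive integers, let $m=\frac12\sum_i d_i$, and write $[i,j]=\{i,\ldots,j\}$. A \emph{realization} of $d$ is a simple graph on $[1,n]$ in which vertex $i$ has degree $d_i$, and $d$ is \emph{graphic} if it has one. The inequalities of Erd\H{o}s and Gallai~\cite{EG60} decide in $O(n)$ time whether $d$ is graphic, and the algorithm of Havel~\cite{Havel55} and Hakimi~\cite{Hakimi62} builds a realization in $O(m)$ time.

Realizations of one sequence can differ considerably. For example, $(3,3,3,3,1,1,1,1,1,1)$ is realized by $K_4$ together with three disjoint edges. This graph has a perfect matching, and its smallest dominating set has four vertices. The same sequence is realized by a tree that is dominated by three vertices and has no matching of size four.

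Let $\MDS(d)$ be the smallest size of a dominating set, and $\MM(d)$ the largest size of a matching, over all realizations of $d$. The \emph{optimized realization} problems MDS-DR and MM-DR ask for realizations attaining these values. We also consider three standard variants of domination. A dominating set $X$ of $G$ is \emph{total} if $G[X]$ has no isolated vertex, \emph{connected} if $G[X]$ is connected, and \emph{paired} if $G[X]$ has a perfect matching. The corresponding optima over the realizations of $d$ are denoted $\MTDS(d)$, $\MCDS(d)$ and $\MPDS(d)$. If no realization is connected, then $\MCDS(d)=\infty$.

Bar-Noy, Kalinichev, Peleg and Rawitz~\cite{BKPR25} solved MDS-DR and MM-DR in $O(n^3)$ time. They also gave an Erd\H{o}s--Gallai type characterization from which $\MDS(d)$ is computed in $O(n\log n)$ time. Their realization algorithms find a maximum flow and round a half-integral solution, following Fulkerson, Hoffman and McAndrew~\cite{FHM65}. The flow networks have $\Theta(n^2)$ arcs even when $m=O(n)$, so running a faster flow algorithm on them cannot give subquadratic time. This leaves the question of whether an optimal realization costs more than an arbitrary one.

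\paragraph{Our results.}
We show that it does not. A \emph{compact description} of a graph on $[1,n]$ gives each vertex $v$ at most three intervals, such that the pairs $(v,w)$ with $w$ in an interval of $v$ are exactly the edges, each appearing once. Such a description takes $O(n)$ words, answers adjacency queries in $O(1)$ time, and is expanded into adjacency lists in $O(n+m)=O(m)$ time. We work on a RAM with $O(\log n)$-bit words and prove the following for every graphic sequence $d$.
\begin{itemize}
\item MDS-DR and MM-DR are solvable in $O(n)$ time with compact output, and hence in $O(m)$ time with explicit output (Theorems~\ref{thm:mds} and~\ref{thm:mm}). The algorithms also return the dominating set or the matching.
\item The same bounds hold for total, connected and paired domination (Theorem~\ref{thm:mds}). One system of $O(n)$ inequalities characterizes the plain, total and connected versions (Theorem~\ref{thm:char}), and $\MPDS(d)=2\lceil\MTDS(d)/2\rceil$. To our knowledge, no polynomial time algorithm was previously given for these three variants over general graphs.
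\item The bounds for MDS-DR and MM-DR are optimal. Explicit output has size $\Omega(m)$, and computing just $\MDS(d)$ or $\MM(d)$ takes $\Omega(n)$ time, even though the input is sorted (Theorem~\ref{thm:lower}).
\end{itemize}

The main new ingredient is the Slack Lemma (Lemma~\ref{lem:slack}). A realization dominated by $D=[1,\gamma]$ consists of a graph on $D$, a graph on the remaining vertices, and the edges between the two. For a general $\gamma$ these parts constrain one another, and the flow in~\cite{BKPR25} handles them together. We use the fact that $\gamma$ is \emph{minimum}. It forces the number of vertices that need several neighbors in $D$ to be small, so small that every vertex of $D$ has room for all of them. The two sides can therefore be built separately and joined greedily.

\paragraph{Related work.}
Rao~\cite{Rao79} determined the largest clique over all realizations by showing that it may be placed on the vertices of highest degree. Gentner, Henning and Rautenbach~\cite{GHR18} proved the corresponding prefix lemma for domination, which we use, and treated bounded degrees and forests. Bar-Noy, Kosary, Peleg and Rawitz~\cite{BKoPR26} recently gave linear time algorithms for plain, total and paired domination when the realization must be a forest. They also proved the forest analogue of our relation between $\MPDS$ and $\MTDS$. For bipartite realizations with given sides, minimum domination is solved by flows in~\cite{BKPR26b}.

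For matchings, Kundu's theorem~\cite{Kundu73} reduces the existence of a realization with a matching on given vertices to the graphicality of two sequences. Kleitman and Wang~\cite{KW73} made it constructive by reducing the two sequences together, and our matching algorithm builds on that idea. Erd\H{o}s, Kharel, Mezei and Toroczkai~\cite{EKMT24} characterized $\MM(d)$. Their characterization was shortened in~\cite{BKPR26m}, which expands the matching part of~\cite{BKPR25}. The matching we construct is the inverted matching of~\cite{BKPR25}, whose bipartite form is due to Bock and Rautenbach~\cite{BR19}.

Two of our tools have close predecessors. Hamann et al.~\cite{HMPTW18} run the Havel--Hakimi algorithm on groups of equal degrees, which tests graphicality in $O(n)$ time. Levelling a sequence between lower and upper bounds was used by Bar-Noy, Choudhary, Peleg and Rawitz~\cite{BCPR20}.

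\section{Realization Tools}
\label{s:tools}

We write $e(H)$ for the number of edges of a graph $H$. For every set $A$ of $k$ vertices of $H$,
\begin{equation}
\label{eq:count}
\sum_{v\in A}\deg_H(v)~\le~k(k-1)+\sum_{v\notin A}\min\{k,\deg_H(v)\}.
\end{equation}
In this section $f$ and $g$ are non-increasing sequences of $N$ nonnegative integers, and $\sum f$ is the sum of the entries of $f$. For $k\in[0,N]$ let
\[
\Phi_k(f)=\sum_{i=1}^k f_i-k(k-1)-\sum_{i=k+1}^N\min\{k,f_i\},
\qquad
\Phi(f)=\max_{k\in[0,N]}\Phi_k(f)\ge 0 .
\]
Since $f$ is non-increasing, replacing $[1,k]$ by another set of $k$ indices cannot increase the expression for $\Phi_k(f)$. The Erd\H{o}s--Gallai theorem~\cite{EG60} states that $f$ is graphic if and only if $\sum f$ is even and $\Phi(f)=0$.

\subsection{Laying Off Vertices}

Given values on a set $W$, call $T\subseteq W$ a \emph{top set} if no value in $W\setminus T$ exceeds a value in $T$. We need the following form of the classical exchange argument~\cite{Havel55,Hakimi62,KW73}.

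\begin{lemma}
\label{lem:layoff}
Let $W$ be a set of vertices of a graph $H$, and let $v\notin W$ have all its neighbors in $W$. Let $T\subseteq W$ be a top set for the degrees of $H$, with $|T|=\deg_H(v)$. Then there is a graph $H'$ with the same degrees, such that $H'-W=H-W$ and the neighborhood of $v$ in $H'$ is $T$.
\end{lemma}
\begin{proof}
Suppose $v$ is adjacent to $j\in W\setminus T$ and not to $i\in T$. Since $\deg(i)\ge\deg(j)$, some neighbor $w\ne j$ of $i$ is not adjacent to $j$. Replace $(v,j),(i,w)$ by $(v,i),(j,w)$. All four pairs meet $W$, and $v$ gains a neighbor in $T$. Repeat.
\end{proof}

Our algorithms keep a non-increasing sequence $r$ of residual degrees, indexed by an interval $W=[\ell,h]$. For $k\in[1,|W|]$, the operation $\Take(k)$ is defined as follows. Let $p=\ell+k-1$, and let $[a,b]$ be the maximal block of equal entries containing $p$. The operation returns
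\[
T=[\ell,a-1]\cup[b-(p-a),b]
\]
and decreases $r_i$ by one for every $i\in T$. Thus $T$ is a top set of size $k$ in which ties are broken toward larger indices, and $r$ remains non-increasing. The call $\Take(0)$ returns $\emptyset$.

A \emph{lay-off process} works in rounds. A round removes from $W$ its first vertex, its last vertex, or both. Then, for each removed vertex $v$, it calls $\Take(r_v)$ or $\Take(r_v-1)$, where $r_v$ is the value at the time of removal. All arguments must lie in $[0,|W|]$, and all entries must stay nonnegative.

\begin{lemma}
\label{lem:process}
A lay-off process that starts with at most $n$ entries, each at most $n$, can be executed in $O(n)$ time.
\end{lemma}
\begin{proof}
Keep the maximal blocks of equal entries in a doubly linked list. Store the endpoints of each block, the differences between the values of consecutive blocks, and the values of the first and last entries. Removing an end vertex takes $O(1)$ time. Once the block containing $p$ is known, $\Take$ splits at most one block, changes at most three differences, and merges blocks whose difference becomes zero. This also takes $O(1)$ time.

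To find the block, keep two pointers, one for the calls made for first vertices and one for those made for last vertices. Each pointer holds the position $p$ of its latest call and the block containing it. If that position is removed, the pointer moves to the adjacent one. A split, merge or removal updates the pointers in $O(1)$ time. A new call walks along the list from the old position to the new one.

It remains to bound the total distance walked. The index $\ell$ only increases. The value of the first entry only decreases, so it changes by at most $n$ in total. The value of the last entry decreases only in calls to $\Take$, by at most one per call. Its total decrease is thus at most $n$, and its total increase is at most $2n$. Hence each pointer travels $O(n)$ positions.
\end{proof}

\begin{corollary}
\label{cor:hh}
A non-increasing graphic sequence of at most $n$ nonnegative integers can be realized in $O(n)$ time, by a compact description with at most two intervals per vertex.
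\end{corollary}
\begin{proof}
Repeatedly remove the last vertex $v$ and join it to $\Take(r_v)$. The residual sequence stays graphic by Lemma~\ref{lem:layoff}, and Lemma~\ref{lem:process} bounds the time.
\end{proof}

\subsection{Graphs with Degree Bounds}

A \emph{$(g,f)$-graph} is a graph on $[1,N]$ with $g_i\le\deg(i)\le f_i$ for every $i$. Let $M(f)$ be the largest number of edges of a $(0,f)$-graph. The next three lemmas are instances of classical factor theory (see Lov\'asz~\cite{Lovasz70}). We prove them in the forms that we need.

\begin{lemma}
\label{lem:max}
$M(f)=\lfloor(\sum f-\Phi(f))/2\rfloor$.
\end{lemma}
\begin{proof}
By~\eqref{eq:count} with $A=[1,k]$, every $(0,f)$-graph $H$ satisfies $2e(H)\le\sum f-\Phi_k(f)$.

For the converse, we may assume that $f$ has $p\ge1$ positive entries. Choose $t\in\{\Phi(f),\Phi(f)+1\}$ such that $\sum f+t$ is even, and obtain $f'$ by inserting $t$ ones after position $p$. For $k\in[1,p]$ we have $\Phi_k(f')=\Phi_k(f)-t\le0$. For $k>p$ we have $\Phi_k(f')-\Phi_{k-1}(f')\le 2f'_k-2(k-1)\le0$. So $f'$ is graphic. Deleting the $t$ new vertices from a realization leaves a $(0,f)$-graph with at least $(\sum f-t)/2$ edges.
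\end{proof}

An \emph{alternating trail} of $H$ is a sequence of distinct pairs $(v_0,v_1),(v_1,v_2),\ldots$ that alternate between edges and non-edges. \emph{Switching} the trail exchanges its edges and non-edges. This changes degrees only at its ends.

\begin{lemma}
\label{lem:exist}
Let $t\ge1$ be an integer and let $g_i=\max\{f_i-t,0\}$. A $(g,f)$-graph exists if and only if $\Phi_k(f)\le kt$ for every $k\in[0,N]$.
\end{lemma}
\begin{proof}
Necessity follows from~\eqref{eq:count} with $A=[1,k]$. For sufficiency, take a $(0,f)$-graph minimizing $\sum_i\delta_i^2$, where $\delta_i=f_i-\deg(i)$, and suppose that $\delta_v>t$ for some $v$. Consider the alternating trails that start at $v$ with a non-edge. Let $A$ consist of $v$ and the ends of those of even length, and let $B$ consist of the ends of those of odd length.

Switching an even trail ending at $a\ne v$ decreases $\delta_v$ and increases $\delta_a$ by one. By minimality, $\delta_a\ge\delta_v-1\ge t$ for all $a\in A$. Switching an odd trail raises the degrees at both ends. Since $\delta_v\ge2$, minimality gives $v\notin B$ and $\delta_b=0$ for all $b\in B$. Thus $A\cap B=\emptyset$, and every pair on one of these trails joins $A$ to $B$.

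A non-edge at $a\in A$ either lies on a given even trail to $a$ or extends it. In both cases its other end is in $B$. Likewise, all neighbors of a vertex of $B$ are in $A$. So $A$ is a clique, each $b\in B$ has $f_b$ neighbors in $A$, and every other vertex is adjacent to all of $A$. With $k=|A|$ we get
\[
\sum_{a\in A}f_a~>~kt+\sum_{a\in A}\deg(a)~\ge~kt+k(k-1)+\sum_{w\notin A}\min\{k,f_w\}.
\]
Hence $\Phi_k(f)>kt$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:range}
{\rm(a)} Every graph on $[1,N]$ with $\deg(i)\ge g_i$ for all $i$ has at least $\sum g-M(g)$ edges.

\noindent{\rm(b)} If $(g,f)$-graphs exist, then their numbers of edges are exactly the integers in $[\sum g-M(g),\,M(f)]$.
\end{lemma}
\begin{proof}
(a) Such a graph $H$ becomes a $(0,g)$-graph after deleting at most $2e(H)-\sum g$ edges. So $M(g)\ge\sum g-e(H)$.

(b) Numbers outside the interval are excluded by (a) and the definition of $M(f)$. Let $H^+$ be a $(0,f)$-graph with $M(f)$ edges. Since $g_i\le N-1$, adding at most $\sum g-2M(g)$ edges to a largest $(0,g)$-graph gives a graph $H^-$ with $\deg(i)\ge g_i$ for all $i$. By (a), it has exactly $\sum g-M(g)$ edges.

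Let $H$ be a $(g,f)$-graph with $e(H)<e(H^+)$. At each vertex, pair as many edges of $H\setminus H^+$ with edges of $H^+\setminus H$ as possible. This splits the symmetric difference into alternating trails, and one of them begins and ends with unpaired edges of $H^+$. Switching it adds one edge to $H$, lowers no degree, and raises no degree above its value in $H^+$. The result is a $(g,f)$-graph. If $e(H)>e(H^-)$, the symmetric argument with $H^-$ gives a $(g,f)$-graph with $e(H)-1$ edges.
\end{proof}

\begin{lemma}
\label{lem:level}
Suppose that $N$ and all $f_i$ are at most $n$, and that a $(g,f)$-graph with $t$ edges exists. Then one can be constructed in $O(n)$ time, with at most two intervals per vertex.
\end{lemma}
\begin{proof}
We level the sequence as in~\cite{BCPR20}. Let $x^\lambda_i=\max\{g_i,\min\{f_i,\lambda\}\}$. We have $\sum x^{\lambda+1}-\sum x^\lambda=|\{i\mid f_i>\lambda\}|-|\{i\mid g_i>\lambda\}|$, so in $O(n)$ time we find $\lambda\in[0,n]$ with $\sum x^\lambda\le2t\le\sum x^{\lambda+1}$. Let $x$ agree with $x^{\lambda+1}$ on a prefix and with $x^\lambda$ on the rest, where the prefix is chosen so that $\sum x=2t$. Then $x$ is non-increasing and $g\le x\le f$. By Corollary~\ref{cor:hh}, it suffices to show that $x$ is graphic.

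Take a $(g,f)$-graph with $t$ edges minimizing $\sum_i|\deg(i)-x_i|$. If the minimum is positive, then $\deg(i)>x_i$ and $\deg(j)<x_j$ for some $i,j$. Now $x_i<f_i$ implies $x_i\ge\lambda$, and $x_j>g_j$ implies $x_j\le\lambda+1$. Hence $\deg(i)>\deg(j)$, and some neighbor $w\ne j$ of $i$ is not adjacent to $j$. Replacing $(i,w)$ by $(j,w)$ contradicts minimality.
\end{proof}

\section{Realization with Minimum Dominating Set}
\label{s:mds}

From now on $d$ is graphic. We treat plain, total and connected domination together. Fix one of these three \emph{types}, and define
\[
\rho(\gamma)=
\begin{cases}
0 & \text{for plain domination},\\
\lceil\gamma/2\rceil & \text{for total domination},\\
\gamma-1 & \text{for connected domination}.
\end{cases}
\]
A dominating set of the fixed type with $\gamma$ vertices spans at least $\rho(\gamma)$ edges. We first derive a necessary condition on $\gamma$ that involves only a graph on the nondominating vertices. We then construct a realization for the least $\gamma$ that satisfies it.

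\subsection{Prefix Lemma and Admissible Graphs}

\begin{lemma}[Prefix Lemma~\cite{GHR18}]
\label{lem:prefix}
Some realization of $d$ is dominated by the set $[1,\MDS(d)]$.
\end{lemma}

For $\gamma\in[1,n]$, let $D=[1,\gamma]$, $S=[\gamma+1,n]$ and $P_\gamma=\sum_{i=1}^\gamma d_i$. For a graph $F$ on $S$, the \emph{demand} of $s\in S$ is $c(s)=d_s-\deg_F(s)$. This is the number of neighbors that $s$ needs in $D$. Call $F$ \emph{$\gamma$-admissible} if all demands lie in $[1,\gamma]$. Equivalently, $F$ is a $(g^\gamma,f^\gamma)$-graph, where
\[
f^\gamma=(d_s-1)_{s\in S},\qquad g^\gamma=(\max\{d_s-\gamma,0\})_{s\in S}.
\]
Every realization $G$ and vertex set $X$ satisfy
\begin{equation}
\label{eq:inside}
e(G[X])=e(G-X)+\sum_{v\in X}d_v-m .
\end{equation}
So a realization with $G[S]=F$ must have exactly $q(F)=e(F)+P_\gamma-m$ edges inside $D$. For every graph $F$ on $S$, this definition gives
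\begin{equation}
\label{eq:demand}
\sum_{s\in S}c(s)=2m-P_\gamma-2e(F)=P_\gamma-2q(F).
\end{equation}
If $\gamma$-admissible graphs exist, then by Lemma~\ref{lem:range}(b) their values $q(F)$ form the interval $[q^-_\gamma,q^+_\gamma]$, where
\begin{equation}
\label{eq:qrange}
q^-_\gamma=\sum g^\gamma-M(g^\gamma)+P_\gamma-m,
\qquad
q^+_\gamma=M(f^\gamma)+P_\gamma-m .
\end{equation}
Call $\gamma$ \emph{feasible} if some $\gamma$-admissible graph $F$ has $q(F)\ge\rho(\gamma)$.

\begin{lemma}
\label{lem:necessary}
If a realization $G$ of $d$ has a dominating set $X$ of the fixed type with $|X|=\gamma$, then $\gamma$ is feasible.
\end{lemma}
\begin{proof}
Since $\gamma\ge\MDS(d)$, Lemma~\ref{lem:prefix} gives a realization dominated by $D$. Its restriction to $S$ is $\gamma$-admissible. It remains to show that $q^+_\gamma\ge\rho(\gamma)$.

For a vertex set $Y$, let $Q(Y)=M\big((d_v-1)_{v\notin Y}\big)+\sum_{v\in Y}d_v-m$. Each $v\notin X$ has degree at most $d_v-1$ in $G-X$, so~\eqref{eq:inside} gives $Q(X)\ge e(G[X])\ge\rho(\gamma)$. Now replace some $u\in X\setminus D$ by some $v\in D\setminus X$. The sum in $Q$ grows by $d_v-d_u\ge0$. One degree bound in the argument of $M$ drops by $d_v-d_u$, so $M$ drops by at most this amount. Repeating the exchange yields $q^+_\gamma=Q(D)\ge Q(X)$.
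\end{proof}

Suppose that $d_1=n-1$. Then every realization is optimal, with the set $\{1\}$ for plain and connected domination and the set $\{1,2\}$ for total and paired domination. The optimum is the least feasible value here, because by~\eqref{eq:demand} a $1$-admissible graph has $q(F)=0$, so $1$ is not feasible for total domination.

In the next two subsections we assume that $d_1\le n-2$. Then~\eqref{eq:demand} shows that $1$ is not feasible for any type.

\subsection{Slack Lemma}

A vertex of an admissible graph is \emph{light} if its demand is $1$, and \emph{heavy} otherwise. Let $\mu(F)$ be the number of heavy vertices of $F$.

\begin{lemma}[Slack Lemma]
\label{lem:slack}
Let $\gamma\ge2$ be the least feasible value, and let $F$ be a $\gamma$-admissible graph with $q(F)\ge\min\{q^+_\gamma,\gamma-1\}$. Then
\begin{equation}
\label{eq:slack}
d_\gamma-\mu(F)~>~\min\{\gamma-1,~q(F)-\rho(\gamma-1)\}.
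\end{equation}
\end{lemma}
\begin{proof}
We first prove~\eqref{eq:slack} for every $\gamma$-admissible graph $F'$ with $\mu(F')<d_\gamma$, with no assumption on $q(F')$. Put $\kappa=d_\gamma-\mu(F')\ge1$. Add the vertex $\gamma$ to $F'$ and join it to all heavy vertices. In the resulting graph $F''$ on $[\gamma,n]$, the vertex $\gamma$ has demand $\kappa$, and all other demands lie in $[1,\gamma-1]$. Moreover,
\[
q(F'')=e(F')+\mu(F')+P_{\gamma-1}-m=q(F')-\kappa .
\]
If $\kappa\le\gamma-1$ and $\kappa\le q(F')-\rho(\gamma-1)$, then $F''$ shows that $\gamma-1$ is feasible. This contradicts the choice of $\gamma$, so $F'$ satisfies~\eqref{eq:slack}.

It remains to rule out $\mu(F)\ge d_\gamma$. Assume this holds. A heavy vertex has degree at most $d_\gamma-2$. So as long as there are at least $d_\gamma$ heavy vertices, two of them are nonadjacent, and we join them. This keeps the graph admissible, increases $q$ by one, and decreases $\mu$ by at most two. We end with a $\gamma$-admissible graph $F'$ such that
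\[
d_\gamma-\mu(F')\in\{1,2\}
\qquad\text{and}\qquad
q(F')>q(F).
\]
In particular $q(F)<q^+_\gamma$. The hypothesis then gives $q(F)\ge\gamma-1$, and so $q(F')\ge\gamma$.

If $\gamma\ge3$, then $\rho(\gamma-1)\le\gamma-2$ for all three types. The right side of~\eqref{eq:slack} for $F'$ is therefore at least $2$, contradicting the first part. If $\gamma=2$, then every heavy vertex has demand $2$, and~\eqref{eq:demand} gives
\[
n-2+\mu(F)=d_1+d_2-2q(F)\le(n-2)+d_2-2 ,
\]
contradicting $\mu(F)\ge d_2$.
\end{proof}

\subsection{The Algorithm}

\step{1}{Find the size of the dominating set.}
Compute the least feasible $\gamma$. If there is none, report that no realization has a dominating set of the fixed type. This is correct by Lemma~\ref{lem:necessary}.

\step{2}{Choose the number of edges inside $D$.}
Set $q=\max\big\{q^-_\gamma,\ \min\{q^+_\gamma,\gamma-1\}\big\}$.

\begin{observation}
\label{obs:q}
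$q\in[q^-_\gamma,q^+_\gamma]$ and $\rho(\gamma)\le q\le\binom{\gamma}{2}$.
\end{observation}
\begin{proof}
Feasibility gives $q^-_\gamma\le q^+_\gamma$ and $\rho(\gamma)\le q^+_\gamma$. Since $\gamma\ge2$, we have $\rho(\gamma)\le\gamma-1\le\binom\gamma2$. It remains to bound $q^-_\gamma$. In any realization $G$ of $d$, the degrees of $G[S]$ are at least $g^\gamma$. By Lemma~\ref{lem:range}(a) and~\eqref{eq:inside}, $q^-_\gamma\le e(G[D])\le\binom\gamma2$.
\end{proof}

\step{3}{Build the graph on $S$.}
Use Lemma~\ref{lem:level} to construct a $\gamma$-admissible graph $F$ with $q+m-P_\gamma$ edges, so that $q(F)=q$.

\step{4}{Build the graph on $D$.}
Start with the following graph $L$ on $D$, which has $\rho(\gamma)$ edges. For plain domination, $L$ has no edges. For connected domination, $L$ is the path $1,2,\ldots,\gamma$. For total domination, $L$ consists of the edges $(2i-1,2i)$ for $i\in[1,\lfloor\gamma/2\rfloor]$, together with $(\gamma-1,\gamma)$ if $\gamma$ is odd. Obtain a graph $J$ with $q$ edges by adding the lexicographically first $q-\rho(\gamma)$ missing pairs $(u,v)$, $u<v$. This is possible by Observation~\ref{obs:q}.

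\begin{observation}
\label{obs:room}
$d_u-\deg_J(u)\ge\mu(F)$ for every $u\in D$.
\end{observation}
\begin{proof}
For each type, the maximum degree of $L$ is at most $1+\rho(\gamma)-\rho(\gamma-1)$. Hence $\deg_J(u)\le1+q-\rho(\gamma-1)$. Also $\deg_J(u)\le\gamma-1$. By Lemma~\ref{lem:slack},
\[
\deg_J(u)\le1+\min\{\gamma-1,\ q-\rho(\gamma-1)\}\le d_\gamma-\mu(F)\le d_u-\mu(F).\qedhere
\]
\end{proof}

\step{5}{Connect the heavy vertices.}
Join every heavy vertex $s$ to the vertices of $[1,c(s)]\subseteq D$. A vertex of $D$ receives at most $\mu(F)$ edges. By Observation~\ref{obs:room}, no degree is exceeded.

\step{6}{Connect the light vertices.}
By~\eqref{eq:demand}, the total degree still missing in $D$ equals the number of light vertices. Scan the light vertices, and join each to the first vertex $u\in D$ whose degree is still below $d_u$. Output the resulting graph $G$ and the set $D$.

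\subsection{Correctness}

We now drop the assumption $d_1\le n-2$.

\begin{theorem}
\label{thm:correct}
For each type, the smallest size of a dominating set of that type over all realizations of $d$ is the least feasible value, or $\infty$ if there is none. The realization constructed above attains it.
\end{theorem}
\begin{proof}
The case $d_1=n-1$ was settled after Lemma~\ref{lem:necessary}. Otherwise, every $s\in S$ is joined to $c(s)\ge1$ distinct vertices of $D$, and every $u\in D$ ends with degree $d_u$. So $G$ is a simple graph that realizes $d$ and is dominated by $D$. Since $G[D]$ contains $L$, the set $D$ has the required type. No smaller set is possible, by Lemma~\ref{lem:necessary}.
\end{proof}

\begin{corollary}
\label{cor:paired}
$\MPDS(d)=2\lceil\MTDS(d)/2\rceil$, and the realization constructed for total domination attains this value.
\end{corollary}
\begin{proof}
A paired dominating set is total and has even size, which gives the lower bound. Let $\gamma=\MTDS(d)$. If $\gamma$ is even, then $D$ is already paired. If $\gamma$ is odd, then vertex $\gamma$ has a neighbor $s\in S$, since otherwise $[1,\gamma-1]$ would be a smaller total dominating set. The set $D\cup\{s\}$ is paired.
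\end{proof}

\section{An Erd\H{o}s--Gallai Type Characterization}
\label{s:char}

We now express feasibility by explicit inequalities, and use them to carry out Step~1 in $O(n)$ time.

\subsection{The characterization}

\begin{theorem}
\label{thm:char}
Let $d$ be graphic and let $\gamma\in[1,n]$. Then $d$ has a realization with a dominating set of the fixed type and of size $\gamma$ if and only if, for every $k\in[0,n-\gamma]$,
\begin{equation}
\label{eq:char}
\sum_{i=\gamma+1}^{\gamma+k}(d_i-1)-k(k-1)-\sum_{i=\gamma+k+1}^{n}\min\{k,d_i-1\}
~\le~\min\{k(\gamma-1),\,B_\gamma\},
\end{equation}
where $B_\gamma=\sum_{i=1}^\gamma d_i-(n-\gamma)-2\rho(\gamma)$.
\end{theorem}
\begin{proof}
A superset of a dominating set of the fixed type is again one. By Lemma~\ref{lem:necessary} and Theorem~\ref{thm:correct}, the required realization exists if and only if $\gamma$ is feasible.

The left side of~\eqref{eq:char} is $\Phi_k(f^\gamma)$. Since $\sum f^\gamma=2m-P_\gamma-(n-\gamma)$, Lemma~\ref{lem:max} and~\eqref{eq:qrange} give
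\[
q^+_\gamma=\left\lfloor\frac{P_\gamma-(n-\gamma)-\Phi(f^\gamma)}{2}\right\rfloor .
\]
Thus $q^+_\gamma\ge\rho(\gamma)$ if and only if $\Phi_k(f^\gamma)\le B_\gamma$ for all $k$. For $\gamma\ge2$, Lemma~\ref{lem:exist} with $t=\gamma-1$ shows that a $\gamma$-admissible graph exists if and only if $\Phi_k(f^\gamma)\le k(\gamma-1)$ for all $k$. For $\gamma=1$, this condition is still necessary by~\eqref{eq:count}. Conversely, for $\gamma=1$ the case $k=0$ of~\eqref{eq:char} forces $d_1=n-1$, and deleting vertex $1$ from any realization leaves a $1$-admissible graph.
\end{proof}

For plain domination, this is a slightly simpler form of the characterization in~\cite{BKPR25}, with a proof that uses no flows.

\subsection{Complexity analysis}

\begin{lemma}
\label{lem:search}
In $O(n)$ time one can find the least feasible value or determine that none exists.
\end{lemma}
\begin{proof}
Precompute the sums $P_j$ and the numbers $n_k=|\{i\mid d_i>k\}|$. With $j=\max\{\gamma+k,n_k\}$, the second sum in~\eqref{eq:char} equals $k(j-\gamma-k)+P_n-P_j-(n-j)$. So~\eqref{eq:char} can be tested for any pair $(\gamma,k)$ in $O(1)$ time.

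Next, if~\eqref{eq:char} holds for $(\gamma,k)$ and $\gamma+k<n$, then it holds for $(\gamma+1,k)$. Indeed, the left side changes by
\[
d_{\gamma+k+1}-d_{\gamma+1}+\min\{k,d_{\gamma+k+1}-1\}~\le~\min\{k,d_{\gamma+1}-1\}.
\]
On the right side, $k(\gamma-1)$ grows by $k$. Also, $B_\gamma$ grows by at least $d_{\gamma+1}-1$, because $\rho(\gamma+1)\le\rho(\gamma)+1$.

Start with $(\gamma,k)=(1,0)$. While $\gamma+k\le n$, increase $k$ by one if~\eqref{eq:char} holds, and increase $\gamma$ by one otherwise. This makes $n$ tests, and every discarded $\gamma$ is infeasible. If the final $\gamma$ is at most $n$, then each $k\in[0,n-\gamma]$ passed the test with some $\gamma'\le\gamma$. By the previous paragraph, $\gamma$ is feasible.
\end{proof}

The remaining steps also take $O(n)$ time.
\begin{description}
\item[Step 2:] All values $\Phi_k(f^\gamma)$ and $\Phi_k(g^\gamma)$ are computed from prefix sums and counts, as in Lemma~\ref{lem:search}. Lemma~\ref{lem:max} and~\eqref{eq:qrange} then give $q^-_\gamma$ and $q^+_\gamma$.
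\item[Step 3:] This is Lemma~\ref{lem:level}. Each vertex of $S$ gets at most two intervals.
\item[Step 4:] All edges of $L$ have the form $(u,u+1)$. Hence the neighbors of $u$ in $J$ that are larger than $u$ form one interval, and these intervals are found in a single scan of $D$.
\item[Steps 5 and 6:] Each vertex of $S$ gets one more interval. Before Step~6 we need the number of intervals containing each $u\in D$. To get it, record $+1$ at the start and $-1$ after the end of every interval, and take prefix sums.
\end{description}
If $d_1=n-1$ we apply Corollary~\ref{cor:hh} instead. The vertex $s$ in Corollary~\ref{cor:paired} is found with $O(n)$ adjacency queries. We have proved our main result.

\begin{theorem}
\label{thm:mds}
Given a graphic sequence $d$, a deterministic $O(n)$ time algorithm computes a compact description of a realization of $d$, together with a dominating set of size $\MDS(d)$ in it. Adjacency lists are obtained in $O(\sum_i d_i)$ time. The same holds for $\MTDS(d)$, $\MPDS(d)$ and $\MCDS(d)$, where in the last case the algorithm reports if $d$ has no connected realization.
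\end{theorem}

\section{Realization with Maximum Matching}
\label{s:mm}

The algorithm for MM-DR is a single lay-off process. As in~\cite{KW73}, it keeps two sequences graphic: the residual degrees with the matching edges, and those without them. We write $\one_U$ for the indicator vector of a set $U$.

\subsection{The Size of the Matching}

Define
\begin{equation}
\label{eq:nu}
\nu=\min_{k\in[0,n]}\left\lfloor\frac12\left(k(k+1)+\sum_{i=k+1}^n\min\{k+1,d_i\}-\sum_{i=1}^k d_i\right)\right\rfloor .
\end{equation}
This number is computed in $O(n)$ time from the tables in Lemma~\ref{lem:search}, and the term $k=0$ shows that $2\nu\le n$. We will see that $\nu=\MM(d)$. This equality is a form of the characterization of~\cite{EKMT24}, and the next proof uses their device of replacing a matching by a new vertex.

\begin{lemma}
\label{lem:nu}
$\MM(d)\le\nu$, and the sequence $d-\one_{[1,2\nu]}$ is graphic.
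\end{lemma}
\begin{proof}
Take a realization with a matching of size $\MM(d)$. Delete the matching and join a new vertex $z$ to all its endpoints. Inequality~\eqref{eq:count} for the sets $[1,k]\cup\{z\}$ gives $\MM(d)\le\nu$.

Now extend $d$ by an entry $d_z=2\nu$. The extended sequence has an even sum. It satisfies~\eqref{eq:count} for sets containing $z$ by~\eqref{eq:nu}, and for all other sets because $d$ is graphic. By the Erd\H{o}s--Gallai theorem it is graphic. By Lemma~\ref{lem:layoff}, it has a realization in which the neighborhood of $z$ is $[1,2\nu]$. Delete $z$.
\end{proof}

\subsection{The Algorithm}

Let $U=[1,2\nu]$, and start with $r=d$ and $W=[1,n]$.

\step{1}{Lay off the unmatched vertices.}
For $h=n,n-1,\ldots,2\nu+1$, remove $h$ from $W$ and join it to $\Take(r_h)$.

\step{2}{Lay off the matched pairs.}
For $\ell=1,\ldots,\nu$, let $h=2\nu+1-\ell$. Remove $\ell$ and $h$ from $W$ and add the edge $(\ell,h)$. Join $h$ to $\Take(r_h-1)$, and then join $\ell$ to $\Take(r_\ell-1)$.

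\begin{lemma}
\label{lem:invariant}
All calls to $\Take$ are well defined. Initially and after every round, both $r$ and $r-\one_U$, restricted to $W$, are graphic.
\end{lemma}
\begin{proof}
Initially this holds by Lemma~\ref{lem:nu}.

Consider a round of Step~1. Since $r$ is graphic, there are at least $r_h$ other vertices. Since $h\notin U$, its value is $r_h$ in both sequences. Let $T$ be the returned set, let $i\in T$, and let $j$ be a remaining vertex outside $T$. Before the call, either $r_i>r_j$, or $r_i=r_j$ and $i>j$. In the latter case $i\in U$ implies $j\in U$. So $T$ is a top set for both sequences. Apply Lemma~\ref{lem:layoff} to a realization of each, and delete $h$.

Consider a round of Step~2, starting with $W=[\ell,h]\subseteq U$ of size $t$. Here $r$ and $r-\one_W$ are graphic, so $1\le r_h\le r_\ell\le t-1$. We construct two graphs on $W$.
\begin{itemize}
\item In $r$, the entry of $h$ is positive and that of $\ell$ is largest. By Lemma~\ref{lem:layoff}, some realization of $r$ contains $(\ell,h)$. Delete this edge to obtain $H_1$.
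\item The complement of a realization of $r-\one_W$ has degrees $t-r_i$. In this sequence the entry of $\ell$ is positive and that of $h$ is largest. By Lemma~\ref{lem:layoff}, some realization of it contains $(\ell,h)$. Let $H_2$ be the complement of that realization.
\end{itemize}
In both graphs, $\ell$ and $h$ are nonadjacent and have degrees $r_\ell-1$ and $r_h-1$. All their neighbors thus lie in $W'=[\ell+1,h-1]$, so both calls are well defined. On $W'$, the degrees are $r_i$ in $H_1$ and $r_i-1$ in $H_2$, so the two graphs have the same top sets.

In each graph, apply Lemma~\ref{lem:layoff} to $h$, $W'$ and the first returned set, and delete $h$. The degrees on $W'$ still differ by one between the two graphs. Do the same with $\ell$ and the second returned set. The remaining graphs realize the new sequences $r$ and $r-\one_{W'}$.
\end{proof}

\begin{theorem}
\label{thm:mm}
Given a graphic sequence $d$, a deterministic $O(n)$ time algorithm computes a compact description of a realization of $d$, together with a matching of size $\MM(d)$ in it. Adjacency lists are obtained in $O(\sum_i d_i)$ time.
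\end{theorem}
\begin{proof}
When a vertex is removed, it receives exactly its residual degree in new edges. These lead to distinct vertices that were present at the start of the round, so the output is a simple graph realizing $d$. It contains the matching $\{(\ell,2\nu+1-\ell)\mid\ell\in[1,\nu]\}$, which is optimal by Lemma~\ref{lem:nu}. Each vertex gets at most two intervals from $\Take$ and at most one for its matching edge. By Lemma~\ref{lem:invariant} the algorithm is a lay-off process, so Lemma~\ref{lem:process} gives the running time.
\end{proof}

\section{A Lower Bound}

Since $d$ is sorted, one might hope to find the optimal values without reading most of it. This is not possible.

\begin{theorem}
\label{thm:lower}
A deterministic algorithm that computes $\MDS(d)$ or $\MM(d)$ for non-increasing graphic sequences must read $\Omega(n)$ entries in the worst case.
\end{theorem}
\begin{proof}
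Let $H$ consist of a clique $x_1,\ldots,x_p$, an independent set $y_1,\ldots,y_p$, the edges $(x_i,y_j)$ for $j\le i$, and $2p+2$ isolated vertices. Its sorted degree sequence $f$ begins with $2p-1,2p-2,\ldots,p$, and $\Phi_p(f)=0$. Let $a$ be obtained by adding one to every entry of $f$, and let $b=(2p+1,2p+1,a)$.

To realize $a$, add to $H$ a perfect matching that pairs every $x_i$ and $y_j$ with an isolated vertex, and the last two isolated vertices with each other. So $\MM(a)=2p+1$. To realize $b$, join one new vertex to $2p+1$ isolated vertices of $H$, and another to the rest of $H$. So $\MDS(b)\le2$. Both realizations have an edge $(z,z')$ outside the component of the clique.

For an odd $i<p$, increase $a_i$ and $a_{i+1}$ by one, in $a$ and in $b$. Both sequences remain non-increasing. They also remain graphic: replace $(z,z')$ by an edge from $z$ to one of the two affected clique vertices and an edge from $z'$ to the other. However, $\Phi_p(f)$ becomes $2$. The new $f$ is not graphic, so no realization of the new $a$ has a perfect matching. The new $b$ violates~\eqref{eq:char} for $(\gamma,k)=(2,p)$, since $B_2=0$, so $\MDS(b)>2$.

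Thus each of $\lfloor p/2\rfloor$ disjoint pairs of entries can change the answer, and the algorithm must read an entry from every pair. As $n\le4p+4$, the theorem follows.
\end{proof}

\end{document}
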